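\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\la{\langle}
\def\ra{\rangle}
\def\g{\mathfrak{g}}
\def\tor{\mathfrak{t}}
\def\su{\mathfrak{su}}
\def\e{\varepsilon}
\def\LL{{\mathcal L}}
\def\VV{{\mathcal V}}
\def\WW{{\mathcal W}}
\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\PP{{\mathcal P}}
\def\BB{{\mathcal B}}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\HM{\mathbb{H}}
\def\sm{\smallsetminus}
\DeclareMathOperator{\grad}{grad}

\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{K--contact manifolds with non--central Reeb field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the compact K--contact manifolds carrying a Killing vector
field which does not preserve the contact form. Belgun, Moroianu and
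Semmelmann did this for fields of constant length. With no assumption on
the length, we prove that these manifolds are exactly the unit sphere
bundles of sums of a quaternionic and a complex vector bundle over a
compact orbifold, subject to explicit conditions on curvature and metric.
In dimension at most 11, in cohomogeneity at most 8, and in non--negative
sectional curvature, the only examples beyond the constant length case
are quotients of spheres with their standard contact form. We also show
that on a compact irregular K--contact manifold all Killing vector fields
preserve the contact form, and that a compact K--contact manifold with
transitive isometry group is Sasakian.
\end{abstract}

\maketitle

\section{Introduction}

The Reeb field $\xi$ of a K--contact manifold $(M,g)$ is a Killing vector
field, and one may ask when it fails to commute with the other ones. For
compact $M$, the Lie algebra of Killing vector fields is a sum
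$\g=\g_0\oplus\g_2$, where $\g_0$ is the centralizer of $\xi$ and
$\g_2=[\xi,\g]$. The problem is to describe the manifolds with
$\g_2\ne0$.

In the Sasakian case the answer goes back to Tanno \cite{ta}: $M$ has
constant curvature or is 3--Sasakian. Belgun, Moroianu and Semmelmann
\cite[Theorem 4.3]{bms} treated K--contact manifolds under the assumption
that $\g_2$ contains a non--zero field of {\it constant length}. Such a
manifold has a weakly K--contact 3--structure, which comes from a
pseudo--Riemannian 3--Sasakian metric by a change of sign on a
subbundle. They also found deformations of round spheres for which $\g_2$
contains fields of non--constant length \cite[Proposition 4.4]{bms}. The
later work on metrics with two K--contact structures that we know of
assumes that one of the structures is Sasakian \cite{dr}, or that the two
Reeb fields commute \cite{ru}.

In this article we remove the assumption on the length. We start from the
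remark that if $\g_2\ne0$, then $\xi=\xi_0+\xi_1$, where $\xi_1$ lies in
a subalgebra $\su_2$ commuting with $\xi_0$. The covariant derivatives of
these fields satisfy Clifford relations on the cone over $M$ (Section 2).
Weakly K--contact 3--structures are the case $\xi_0=0$.

The main result is Theorem \ref{main}: {\it $\g_2\ne0$ if and only if $M$
is an adapted sphere bundle}. This is the unit sphere bundle of
$V\oplus W$, where $V$ is a quaternionic and $W$ a complex vector bundle
with connection over a compact orbifold $B$, and the metric is related to
the curvature by algebraic conditions. The manifolds of
\cite[Theorem 4.3]{bms} correspond to $W=0$, and the deformed spheres to
$\dim B=0$. The fibration is produced by comparing the behavior of the
metric near the zeros of $\xi_0$ and near the zeros of $\xi_1$ (Lemma
\ref{int}).

In Section 4 we study the whole algebra $\g$ (Theorem \ref{tri}). If
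$\dim M\le11$, or the cohomogeneity is at most 8, or the sectional
curvature is non--negative, we obtain the exact analogue of Tanno's
theorem: either $M$ is a quotient of the standard contact sphere and $\g$
acts linearly, or $\g_2$ has dimension 0 or 2 and consists of fields of
constant length. In general there is a third possibility, namely $W\ne0$
and $\dim B>0$. We show that it occurs on non--compact manifolds, but we
have not been able to decide whether it occurs on compact ones. An
example would give a compact quaternion--K\"ahler orbifold of indefinite
signature and non--zero scalar curvature.

Section 5 contains two applications valid in all dimensions. On a compact
irregular K--contact manifold one has $\g=\g_0$, and a compact K--contact
manifold which is homogeneous as a Riemannian manifold is Sasakian.

\bigskip

\section{Splittings of the Reeb field}

All manifolds are connected. Let $(M^{2n+1},g)$ be compact, $n\ge1$. We
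view $M$ as the hypersurface $r=1$ of the cone $\bar M=M\times\RM^+$,
with metric $\bar g=dr^2+r^2g$ and Euler field $E=r\partial_r$. Each
$A\in\g$ is also a Killing vector field of $\bar M$, and we put
$$\Phi_A=\bar\nabla A,\qquad \theta_A=\bar g(A,\cdot),\qquad
\omega_A=\tfrac12d\theta_A=\bar g(\Phi_A\cdot,\cdot).$$
Then $\Phi_AE=A$ and $\LL_A\Phi_{A'}=\Phi_{[A,A']}$. Since $\Phi_A$ and
$\Phi_{A'}$ are skew--symmetric,
\begin{equation}\label{kos}
2\Phi_AA'=-[A,A']-\grad\bar g(A,A').
\end{equation}

A field $\xi\in\g$ is a {\it K--contact structure} if $J:=\Phi_\xi$
satisfies $J^2=-1$. This is the usual definition, read on the cone. The
structure is Sasakian if $J$ is parallel. We fix such a $\xi$ and write
$\omega=\omega_\xi$. As $\xi$ has unit length on $M$, every field of
$\g_2:=[\xi,\g]$ is orthogonal to $\xi$, so (\ref{kos}) gives
\begin{equation}\label{g2}
[\xi,A]=-2JA\qquad\hbox{for }A\in\g_2.
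\end{equation}
Thus $\g=\g_0\oplus\g_2$ with $\mathrm{ad}_\xi^2=-4$ on $\g_2$, as in
\cite[Section 2]{bms}.

\begin{ede}
A {\em splitting} of $\xi$ is a quadruple $(\xi_0,\xi_1,\xi_2,\xi_3)$ in
$\g$ such that $\xi=\xi_0+\xi_1$, $\xi_1\ne0$, $\xi_0$ commutes with
$\xi_1,\xi_2,\xi_3$, and
$$[\xi_1,\xi_2]=2\xi_3,\qquad[\xi_2,\xi_3]=2\xi_1,\qquad
[\xi_3,\xi_1]=2\xi_2.$$
\end{ede}

A splitting exists if and only if $\g_2\ne0$. Indeed, $\xi_2$ and $\xi_3$
belong to $\g_2$. Conversely, fix a maximal Abelian subalgebra $\tor$ of
the compact Lie algebra $\g$ containing $\xi$, and let $\Delta$ be the
set of real roots $\alpha$ with $\alpha(\xi)=2$. Then $\g_2$ is the sum
of the root planes of the elements of $\Delta$. Each $\alpha\in\Delta$
gives a subalgebra $\su_2^\alpha$ and a splitting, in which
$\xi_1^\alpha$ is the coroot, $\xi_2^\alpha,\xi_3^\alpha$ span the root
plane, and $\xi_0^\alpha=\xi-\xi_1^\alpha\in\ker\alpha$.

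Given a splitting, we write $\Phi_0$ for $\Phi_{\xi_0}$, and so on. The
index $i$ always runs over $1,2,3$ and the index $\nu$ over $0,1$. Set
$$P=-\Phi_1^2,\qquad\e=\Phi_1\Phi_2\Phi_3,\qquad
\rho_\nu=\bar g(\xi_\nu,\xi_\nu),\qquad E_\nu=\tfrac12\grad\rho_\nu.$$

\begin{elem}\label{cl}
1. The endomorphisms $\Phi_0,\dots,\Phi_3$ anti--commute,
$\Phi_i^2=-P$ and $\Phi_0^2=P-1$. The fields $\xi_0,\dots,\xi_3$ are
orthogonal, $|\xi_i|^2=\rho_1$ and $\rho_0+\rho_1=r^2$.

2. $\Phi_0$ annihilates $E_1$ and $\xi_i$, while $\Phi_i$ annihilates
$E_0$ and $\xi_0$. Moreover $\Phi_0E_0=\xi_0$, $\Phi_iE_1=\xi_i$,
$E_0\perp E_1$ and $|E_\nu|^2=\rho_\nu$.

3. $\LL_{E_0}\theta_0=2\theta_0$, $\LL_{E_1}\theta_i=2\theta_i$ and
$\LL_{E_1}\theta_0=\LL_{E_0}\theta_i=0$.
\end{elem}

\begin{proof}
1. For each unit vector $a\in\RM^3$, the field $\xi_0+\sum a_i\xi_i$ is
the image of $\xi$ under an isometry, so $(\Phi_0+\sum a_i\Phi_i)^2=-1$.
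The odd and even parts in $a$ give the first assertion. For the second
one, apply these relations to $E$ and take the scalar product with $E$.

2. By (\ref{kos}), $\Phi_0\xi_i=\Phi_i\xi_0=0$ and
$E_\nu=-\Phi_\nu\xi_\nu$. Anti--commutation yields
$\Phi_0E_1=\Phi_iE_0=0$, hence $E_0\perp E_1$. The rest follows from
$E=E_0+E_1$ and $E(\rho_\nu)=2\rho_\nu$.

3. This follows from part 2 and Cartan's formula.
\end{proof}

In particular $0\le P\le1$, and $P$ commutes with $\Phi_0,\dots,\Phi_3$.
The endomorphism $\e$ is symmetric, commutes with $\Phi_i$,
anti--commutes with $\Phi_0$, and satisfies $\e^2=P^3$ and $\e E=E_1$.

Following \cite{bms}, we call a splitting with $\xi_0=0$ a {\it weakly
K--contact 3--structure}. In this case $P=1$. The endomorphisms
$-\e\Phi_i$ satisfy the quaternionic relations, and their fundamental
forms with respect to $\bar g(\e\cdot,\cdot)$ are closed. By Hitchin's
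lemma (\cite{hi}, \cite[Lemma 4.2]{bms}), these two properties imply that
the pseudo--Riemannian cone metric $\bar g(\e\cdot,\cdot)$ is
hyperk\"ahler. If $\e=1$, then $(M,g)$ is 3--Sasakian. The next lemma
shows that any additional infinitesimal symmetry forces this.

\begin{elem}\label{max}
If a compact manifold with a weakly K--contact 3--structure carries a
Killing vector field $A\ne0$ commuting with $\xi_1,\xi_2,\xi_3$, then
$\e=1$.
\end{elem}

\begin{proof}
The function $\mu=\bar g(A,\xi_1)$ has gradient $-2\Phi_1A$, so it is not
identically zero. After changing the sign of $A$ if necessary, its
maximum $c$ on $M$ is positive, attained at some point $p$. Put
$Z=A-c\xi_1$. The function $\mu-cr^2$ on $\bar M$ has a maximum at $p$
and gradient $-2\Phi_1Z$. Therefore $Z_p=0$, and $S:=\Phi_1\Phi_Z$ is
symmetric and non--negative at $p$. At this point
$[\Phi_Z,\Phi_2]=-\LL_Z\Phi_2=2c\Phi_3$, whence
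$$\Phi_2^{-1}S\Phi_2=-\Phi_1(\Phi_Z-2c\Phi_2\Phi_3)=-S+2c\,\e.$$
So $\e\ge0$ at $p$. Since $\e^2=1$, we get $\e=1$ everywhere.
\end{proof}

\bigskip

\section{Sphere bundles}

We first describe the manifolds which appear in the main theorem. Their
contact forms are instances, over an orbifold, of Lerman's contact fiber
bundles \cite{le}, which generalize Yamazaki's fiber join \cite{ya}. What
is specific to our problem is condition (iii) below. A scalar product and
a 2--form are called {\it compatible} if the skew--symmetric endomorphism
relating them has square $-1$.

\medskip

\noindent{\bf Fundamental example.} Let $k\ge1$, $l\ge0$, and let
$K=Sp_k\times U_l$ act on $\HM^k\oplus\CM^l$ from the left. Denote by
$I_1,I_2,I_3$ the right multiplications by the three imaginary units on
$\HM^k$, so that $I_1I_2I_3=1$, and by $I_0$ the complex structure of
$\CM^l$. Let $\PP$ be a compact manifold with a locally free $K$--action
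and a connection, such that $K$ acts freely on $\PP\times S^{4k+2l-1}$.
Over the orbifold $B=\PP/K$ we have the associated bundles $V$ and $W$,
with fibers $\HM^k$ and $\CM^l$, covariant derivative $D$ and curvature
$R$. The complement $\bar M$ of the zero section in $V\oplus W$ is a
manifold. We denote its points by $(v,w)$ and put $r^2=|v|^2+|w|^2$. Then
$T\bar M=\VV\oplus\WW\oplus\HH$, where $\VV,\WW$ are the vertical copies
of $V,W$, and $\HH$ is horizontal. Define
$$\xi_i=(I_iv,0),\quad\xi_0=(0,I_0w),\quad
\theta_i=\la I_iv,Dv\ra,\quad\theta_0=\la I_0w,Dw\ra.$$
Then
$$\tfrac12d\theta_i=\la I_i\cdot,\cdot\ra_\VV+\sigma_i,\qquad
\tfrac12d\theta_0=\la I_0\cdot,\cdot\ra_\WW+\sigma_0,$$
with horizontal 2--forms $\sigma_i=\frac12\la I_iv,Rv\ra$ and
$\sigma_0=\frac12\la I_0w,Rw\ra$.

Consider a Riemannian metric $\bar g$ on $\bar M$ which is homogeneous of
degree 2, invariant under $\xi_0,\dots,\xi_3$, and makes $\VV,\WW,\HH$
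orthogonal. We call it {\it adapted} if
\begin{itemize}
\item[(i)] on $\VV$ it is the standard scalar product;
\item[(ii)] on $\WW$ it is compatible with $\la I_0\cdot,\cdot\ra$, and
$\bar g(w,\cdot)=\la w,\cdot\ra$ at $(v,w)$;
\item[(iii)] on $\HH$ it is compatible with $\sigma_0+\sum a_i\sigma_i$
for every unit vector $a\in\RM^3$.
\end{itemize}
For such a metric the Euler field is dual to $r\,dr$, so $\bar g$ is the
cone over a metric $g$ on the unit sphere bundle $M$. By (i) and (ii),
the Killing vector field $\xi=\xi_0+\xi_1$ is dual to
$\theta_0+\theta_1$, and by (i)--(iii), $\frac12d(\theta_0+\theta_1)$ is
compatible with $\bar g$. So $(M,g,\xi)$ is K--contact and
$(\xi_0,\dots,\xi_3)$ is a splitting. We call $(M,g,\xi)$ an {\it adapted
sphere bundle}. The field $\xi_2\in\g_2$ has length $|v|$, which is
constant on $M$ only if $l=0$.

\begin{ath}\label{main}
A compact K--contact manifold $(M,g,\xi)$ has $\g_2\ne0$ if and only if
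it is an adapted sphere bundle. More precisely, every splitting of $\xi$
arises from the above construction.

If $\xi_0\ne0$, i.e. $l\ge1$, then $\dim B=8m$ for some $m\ge0$, and
$M_1=\{w=0\}$ is a totally geodesic submanifold of $M$ with a weakly
K--contact 3--structure for which $\e$ has signature $(4k+4m,4m)$.
\end{ath}

We have just seen that the condition is sufficient. Conversely, fix a
splitting. If $\xi_0=0$, the $\xi_i$ generate a locally free action of
$Sp_1$ on $M$. By Lemma \ref{cl} it is then enough to take $k=1$, $l=0$
and $\PP=M$, with the connection orthogonal to the orbits. This is the
situation of \cite{bms}. {\it For the rest of this section we assume
$\xi_0\ne0$}, and we put
$$C_0=\{\rho_1=0\},\qquad C_1=\{\rho_0=0\},\qquad M_\nu=C_\nu\cap M.$$

\begin{elem}\label{tub}
1. $C_0$ and $C_1$ are non--empty, connected and totally geodesic. Let
$N_0,N_1$ be their normal bundles. Along $C_0$, $P=\e$ is the orthogonal
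projection onto $N_0$. Along $C_1$, $P$ is the orthogonal projection onto
$TC_1$.

2. The normal exponential map is a diffeomorphism $N_0\to\bar M\sm C_1$.
It identifies $\rho_1$, $E_1$, $\xi_i$ with the square norm, the Euler
field and the linear fields $\Phi_i$ on the fibers. The same holds for
$N_1\to\bar M\sm C_0$ and $\rho_0$, $E_0$, $\xi_0$.
\end{elem}

\begin{proof}
For $f=\rho_1|_M$, the relation $|E_1|^2=\rho_1$ reads $|df|^2=4f(1-f)$.
(This is the known equation for the angle between two commuting
K--contact structures \cite{ru}, here $\xi_0\pm\xi_1$.) As $\xi_0$ and
$\xi_1$ are non--zero, $f$ has minimum 0 and maximum 1. Being zero sets
of Killing vector fields, $C_0$ and $C_1$ are unions of totally geodesic
submanifolds of positive even codimension, with tangent spaces
$\ker\Phi_1$ and $\ker\Phi_0$ respectively.

We have $\bar\nabla_{E_\nu}E_\nu=\frac12\grad|E_\nu|^2=E_\nu$.
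Differentiating at a zero of $\xi_\nu$ shows that $\bar\nabla E_\nu$,
which equals $-\Phi_\nu^2$ there, is a projection. Along $C_0$ we also
have $2\Phi_3=\LL_{\xi_1}\Phi_2=-[\Phi_1,\Phi_2]$, so $\e=-\Phi_3^2=P$.

The field $E_1$ commutes with $E$, so it is complete because $M$ is
compact. Its flow $\psi_s$ preserves $\rho_0$ and multiplies $\rho_1$ by
$e^{2s}$. The backward orbit of $p\notin C_1$ is therefore a geodesic
segment of length $\sqrt{\rho_1(p)}$ ending on $C_0$. Since
$\sqrt{\rho_1}$ has unit gradient off $C_0$, it is the distance to $C_0$.
This proves the assertions on $\rho_1$ and $E_1$ in a tubular
neighborhood, and the relation $\exp(e^sX)=\psi_s(\exp X)$ extends this
neighborhood to a diffeomorphism $N_0\to\bar M\sm C_1$. The flows of the
$\xi_i$ fix $C_0$ and commute with $\exp$. The argument for $C_1$ is the
same. Finally, $\bar M\sm C_1$ and $\bar M\sm C_0$ are connected, hence
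so are $C_0$ and $C_1$.
\end{proof}

Thus $(N_0,\Phi_i)$ is modelled on $(\HM^k,I_i)$ and $(N_1,\Phi_0)$ on
$(\CM^l,I_0)$, for some $k,l\ge1$. Let $\tau_0:\bar M\sm C_1\to C_0$ and
$\tau_1:\bar M\sm C_0\to C_1$ be the bundle projections. A form on a
vector bundle which is invariant under dilations is the pull--back of its
restriction to the zero section. By Lemma \ref{cl},
$$\theta_0=\tau_0^*(\theta_0|_{C_0}),\qquad
\theta_i=\tau_1^*(\theta_i|_{C_1}).$$
As $\omega_0|_{C_0}$ and $\omega_i|_{C_1}$ are non--degenerate, we obtain
integrable distributions
\begin{align*}
\VV&:=\ker(P-1)=\ker\Phi_0=\ker d\tau_0\quad\hbox{on }\bar M\sm C_1,\\
\WW&:=\ker P=\ker\Phi_i=\ker d\tau_1\quad\hbox{on }\bar M\sm C_0.
\end{align*}
On $\VV$ we have $\e^2=1$, so $\e=1$ by continuity from $C_0$.

On $\Omega=\bar M\sm(C_0\cup C_1)$ let $\HH=(\VV\oplus\WW)^\perp$. A
vector $X$ lies in $\HH$ if and only if
$\omega_1(X,\VV)=\omega_0(X,\WW)=0$. Hence the flows of $E_0$ and $E_1$
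preserve all three distributions. On $\HH$ we have $0<P<1$, and
$(1-P)^{-1/2}\Phi_0$, $P^{-1/2}\Phi_i$ are four anti--commuting complex
structures. The Clifford algebra on four generators is the algebra of
$2\times2$ quaternionic matrices, so $\HH$ has rank $8m$ for some
$m\ge0$.

On $\bar M\sm C_0$ define a symmetric bilinear form $h$ with kernel $\WW$
by $h=\bar g(P^{-1}\e\cdot,\cdot)$ on $\WW^\perp$. Viewing bilinear forms
on $T\bar M/\WW$ as maps to the dual space, we have
\begin{equation}\label{h}
h=-\omega_1\,\omega_2^{-1}\,\omega_3.
\end{equation}
So $h=\tau_1^*(h|_{C_1})$, and the flow of $E_1$ multiplies $h$ by
positive constants. Since $\Phi_0$ anti--commutes with $\e$, it is
$h$--symmetric, and $h$ has signature $(4m,4m)$ on $\HH$. Therefore
$h|_{C_1}=\bar g(\e\cdot,\cdot)$ has signature $(4k+4m,4m)$.

The next lemma is the main step.

\begin{elem}\label{int}
The distributions $\VV,\WW,\HH$ extend smoothly to $\bar M$, and
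$\DD:=\VV\oplus\WW$ is integrable.
\end{elem}

\begin{proof}
For $p\in\Omega$ let $\BB\subset\HH_p$ be spanned by the
$\HH$--components of the brackets of sections of $\VV$ with sections of
$\WW$. We show that $\BB=0$. For $\tau=\tau_0$ or $\tau_1$, consider the
map
\begin{equation}\label{gr}
q\longmapsto d\tau(\DD_q)
\end{equation}
from the punctured fiber of $\tau$ through $p$ to a Grassmannian of the
tangent space at $\tau(p)$. Its derivative at $p$ in the direction
$Y\in\ker d\tau$ is the homomorphism $d\tau(X)\mapsto d\tau[Y,X]$ modulo
$d\tau(\DD_p)$, where $X$ is a section of $\DD$. The images of these
homomorphisms span $d\tau(\BB)$ modulo $d\tau(\DD_p)$.

Take first $\tau=\tau_1$. Let $y=\tau_1(p)$ and
$T^+=\ker(\e_y-1)\subset T_yC_1$. The space
$d\tau_1(\DD_q)=d\tau_1(\VV_q)$ does not change when $q$ moves towards
$y$ along the flow of $E_0$. Since $\e=1$ on $\VV_q$, every limit
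position of $\VV_q$ is contained in $T^+$, on which $d\tau_1$ is the
identity. So (\ref{gr}) takes its values among the subspaces of $T^+$,
and $d\tau_1(\BB)\subset T^+$. As $h=\tau_1^*(h|_{C_1})$ and $d\tau_1$ is
injective on $\HH_p$, {\it $h$ is positive definite on $\BB$}.

Take now $\tau=\tau_0$ and $x=\tau_0(p)$. The spaces $\WW_q$ and $\HH_q$
are $\Phi_0$--invariant and orthogonal to $\VV_q$. When $q$ moves towards
$x$ along the flow of $E_1$, their limit positions are thus complex
subspaces of $(T_xC_0,\Phi_0)$. As before, these limits are equal to
$d\tau_0(\WW_q)$ and $d\tau_0(\HH_q)$. Let $j$ be the complex structure
induced on $\HH_p$ through $d\tau_0$. The map (\ref{gr}) takes its values
in a complex Grassmannian, so the homomorphisms above are complex linear
and $j\BB=\BB$. On the other hand, $j$ is the limit of the endomorphisms
$\Phi_0|_{\HH_q}$, for $q$ on the orbit of $p$, transported to $p$ by the
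flow. All of them are $h$--symmetric, hence so is $j$, and
$$h(jX,jX)=-h(X,X)\qquad\hbox{for }X\in\BB.$$
Together with the positivity of $h$ on $\BB$, this forces $\BB=0$.

So $\DD$ is integrable on $\Omega$, and the maps (\ref{gr}) are constant,
the punctured fibers being connected. Thus $\DD$ is the preimage under
$d\tau_\nu$ of a smooth distribution on $C_\nu$, and extends smoothly
across $C_\nu$. By continuity $P$ restricts to a projection of $\DD$. Its
image, its kernel and $\DD^\perp$ extend $\VV$, $\WW$ and $\HH$.
\end{proof}

Put $\Sigma=(\HM^k\oplus\CM^l)\sm\{0\}$. We will use the following
remark, as well as its analogue with $v$ and $w$ exchanged.

\medskip

\noindent$(*)$ {\it A smooth function $F$ on $\Sigma$ with
$F(sv,tw)=sF(v,w)$ for all $s,t>0$ is a linear function of $v$ alone.}

\medskip

\noindent Indeed, letting $s\to0$ shows that $F(\cdot,w)$ is linear for
$w\ne0$, and letting $t\to0$ gives $F(v,w)=F(v,0)$ for $v\ne0$.

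Since $E$ is a section of $\DD$, the leaves of $\DD$ are the cones over
the leaves of a foliation of $M$.

\begin{elem}\label{leaf}
Each leaf $L$ of $\DD$ is the cone over a compact manifold with finite
fundamental group. Its universal cover has a diffeomorphism
$(v,w):\tilde L\to\Sigma$ such that
$$\theta_i=\la I_iv,dv\ra,\qquad\theta_0=\la I_0w,dw\ra,\qquad
\rho_0=|w|^2.$$
These {\em standard coordinates} are unique up to $K=Sp_k\times U_l$. In
them, $\rho_1=|v|^2$, $E_1=(v,0)$, $E_0=(0,w)$, $\xi_i=(I_iv,0)$ and
$\xi_0=(0,I_0w)$.
\end{elem}

\begin{proof}
Let $L_\nu=L\cap C_\nu$. The fibers of $\tau_\nu$ are tangent to $\DD$,
so $L\sm L_1=N_0|_{L_0}$ and $L\sm L_0=N_1|_{L_1}$. Hence $L_0$ and $L_1$
are submanifolds of $L$ of codimensions $4k$ and $2l$, and they are
connected. For $x\in L_0$ the map
\begin{equation}\label{cov}
\tau_1:(N_0)_x\sm\{0\}\longrightarrow L_1
\end{equation}
is a local diffeomorphism which commutes with dilations and sends the
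unit sphere into $L_1\cap M$. It is therefore a finite covering, and
$L_1\cap M$ is compact. In the same way $L_0\cap M$ is compact. So is
$L\cap M$, which is the union of two closed disc bundles over these
manifolds. As $L_0$ has codimension at least 4, the inclusion
$L_1\subset L$ induces an isomorphism of fundamental groups, and this
group is finite by (\ref{cov}).

We now replace $L$ by $\tilde L$. Then $L_1$ is simply connected and
(\ref{cov}) is bijective. On $N_0|_{L_0}$ the distribution $\WW$ is
smooth, integrable, complementary to the fibers and invariant under
dilations. It is thus a flat linear connection. It preserves $\rho_1$ and
is invariant under the $\xi_i$, so it is an $Sp_k$--connection. Its
holonomy is trivial, because parallel transport preserves $\tau_1$ and
(\ref{cov}) is injective. Likewise $\VV$ is a flat unitary connection on
$N_1|_{L_1}$, with trivial holonomy since $L_1$ is simply connected.

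Parallel frames now give maps $v:L\sm L_1\to\HM^k$ and
$w:L\sm L_0\to\CM^l$. They are constant on the punctured fibers of
$\tau_1$ and $\tau_0$ respectively, so they extend smoothly to $L$. The
restriction of $\theta_i$ to a fiber of $N_0$ is smooth and homogeneous
of degree 2, so it equals its linear part at the origin,
$\la I_iv,dv\ra$. Both forms vanish on $\WW$, so they agree on $L$. The
same argument applies to $\theta_0$, and the formulas for $\rho_\nu$ and
for the vector fields follow from Lemmas \ref{cl} and \ref{tub}. Since
$\omega$ is non--degenerate on $\DD$, the map $(v,w)$ is a local
diffeomorphism. It restricts to a covering $L\cap M\to S^{4k+2l-1}$, so
it is a diffeomorphism.

A change of standard coordinates preserves $E_0$ and $E_1$, because
$\omega(E_\nu,\cdot)=\theta_\nu$. By $(*)$ it acts linearly on $v$ and on
$w$ separately. It preserves $\theta_0,\dots,\theta_3$ and $|w|$, so it
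belongs to $K$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By the Reeb stability theorem (see \cite{mm}), a compact leaf $\Lambda$
with finite fundamental group $\Gamma$ has a saturated neighborhood of
the form $(\tilde\Lambda\times O)/\Gamma$, where $O$ is a disc with an
action of $\Gamma$. We apply this to the foliation of $M$. Since
$\HH\subset TC_\nu$ along $C_\nu$, the submanifolds $C_\nu$ are
transverse to the leaves. After shrinking $O$, the parallel frames in the
proof of Lemma \ref{leaf} can therefore be chosen to depend smoothly on
the point of $O$. This gives charts $(\Sigma\times O)/\Gamma$ of $\bar M$
in which $\Gamma$ and the transition maps act on $\Sigma$ through $K$.

Let $\PP$ be the set of all coverings $\Sigma\to L$ of leaves defined by
standard coordinates. Locally $\PP=(K\times O)/\Gamma$, where $\Gamma$
acts freely because it acts freely on $\Sigma\times O$. So $\PP$ is a
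compact manifold with a locally free $K$--action, $K$ acts freely on
$\PP\times\Sigma$ with quotient $\bar M$, and $B=\PP/K$ has dimension
$8m$.

In a chart, write the $\HH$--lift of a vector $X\in TO$ as $(F_1,F_0,X)$.
Since $\HH$ is invariant under $E_0$ and $E_1$, $(*)$ shows that $F_1$ is
a linear function of $v$ and $F_0$ a linear function of $w$. They are
skew--symmetric because $d\rho_\nu(\HH)=0$, and they commute with $I_i$
and $I_0$ respectively because $\HH$ is invariant under
$\xi_0,\dots,\xi_3$. So $\HH$ comes from a connection on $\PP$. The forms
$\theta_0,\dots,\theta_3$ vanish on $\HH$, so by Lemma \ref{leaf} they
are those of the fundamental example.

It remains to see that $\bar g$ is adapted. On $\VV$ we have $\bar g=h$,
so (i) follows from (\ref{h}). Condition (ii) follows from $\Phi_0^2=-1$
on $\WW$ and $E_0=\frac12\grad|w|^2$. Condition (iii) is the relation
$(\Phi_0+\sum a_i\Phi_i)^2=-1$ on $\HH$. The assertions on $M_1$ follow
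from Lemma \ref{tub} and the signature computed after (\ref{h}).
\end{proof}

\bigskip

\section{The Lie algebra of Killing vector fields}

Theorem \ref{main} deals with one splitting at a time. We now compare the
splittings given by the different roots in $\Delta$. Let
$\g'=\g_2+[\g_2,\g_2]$ be the ideal generated by $\g_2$, and $\g''$ its
orthogonal complement for an invariant scalar product. Then $\g''$ is an
ideal contained in $\g_0$, so it commutes with all the fields
$\xi_0^\alpha,\dots,\xi_3^\alpha$.

We call $(M,g,\xi)$ {\it spherical} if $M=S^{2n+1}/\Gamma$ with
$\Gamma\subset U_{n+1}$, the contact form $g(\xi,\cdot)$ is the standard
one, and every Killing vector field of $g$ is also Killing for the round
metric.

\begin{ath}\label{tri}
Let $(M,g,\xi)$ be a compact K--contact manifold with $\g_2\ne0$. Then
one of the following holds.
\begin{itemize}
\item[(a)] $M$ is spherical, and $g$ is round or is an adapted metric
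with $\dim B=0$.
\item[(b)] $\xi$ belongs to a weakly K--contact 3--structure, $\g_2$ is
spanned by $\xi_2$ and $\xi_3$, and either $M$ is 3--Sasakian or
$\g=\su_2$.
\item[(c)] $M$ is an adapted sphere bundle with $k,l,m\ge1$, so that
$\dim M\ge13$. The ideal $\g'$ is a sum of copies of $\su_2$, the
cohomogeneity of $M$ is at least $4k+8m-3\ge9$, and the sectional
curvature takes negative values.
\end{itemize}
\end{ath}

\begin{proof}
A K--contact metric of constant curvature has curvature 1, and then (a)
holds. Assume that the curvature is not constant.

1. Suppose that $\xi_0^\alpha=0$ for some $\alpha\in\Delta$. If
$\g\ne\su_2$, then $\ker\alpha\ne0$, so $M$ is 3--Sasakian by Lemma
\ref{max}. On a compact 3--Sasakian manifold of non--constant curvature,
the three Reeb fields span an ideal of $\g$ (\cite{ta},
\cite[Theorem 3.5]{bms}). So (b) holds. From now on $\xi_0^\alpha\ne0$
for all $\alpha\in\Delta$, and each root has its integers
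$k_\alpha,l_\alpha,m_\alpha$.

2. Suppose that $m_\alpha=0$ for some $\alpha$. By Lemma \ref{leaf},
$\bar M=\Sigma/\Gamma$ with $\Gamma\subset K$, and the contact form is
standard. We lift $\g$ to $\Sigma$ and show that its elements are linear
in the standard coordinates $(v,w)$ of $\alpha$. Being tangent to the
unit sphere, they are then skew--symmetric, which proves (a).

By the uniqueness in Lemma \ref{leaf}, a Killing vector field commuting
with the splitting is linear. This applies to $\g''$ and to $\ker\alpha$,
so all of $\tor$ is linear. For $\beta\in\Delta$, the zero sets of
$\xi_1^\beta$ and $\xi_0^\beta$ are thus linear subspaces of codimensions
$4k_\beta$ and $2l_\beta$ which meet only at the origin. Hence
$4k_\beta+2l_\beta\ge2n+2$, i.e. $m_\beta=0$. So $\beta$ has its own
standard coordinates $(v^\beta,w^\beta)$ on $\Sigma$.

Let $z$ be an $I_1$--complex linear function of $v^\beta$. It is
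$J$--holomorphic and homogeneous of degree 1. For $w\ne0$, the affine
space $\HM^k\times\{w\}$ is $J$--complex, with $J=I_1$. By Liouville's
theorem,
$$z(v,w)=a(w)\,v+b(w),$$
where $a(w)$ is a linear form, and $a$ and $b$ are homogeneous of degrees
0 and 1. Replacing $w$ by $tw$ and letting $t\to0$ gives $a(w)v=z(v,0)$,
so $a$ is constant. Then $b=z-av$ is smooth at $w=0$, hence linear.
Therefore $v^\beta$ is linear in $(v,w)$, and the forms
$\theta_i^\beta=\la I_iv^\beta,dv^\beta\ra$ have linear coefficients. By
(\ref{g2}),
$$\omega(\xi_2^\beta,\cdot)=-\theta_3^\beta,\qquad
\omega(\xi_3^\beta,\cdot)=\theta_2^\beta.$$
As $\omega$ has constant coefficients, the elements of $\g_2$ are linear,
and so are those of $\g=\g'\oplus\g''$.

3. Suppose finally that $m_\alpha\ge1$ for all $\alpha$. A Killing vector
field commuting with the splitting of $\alpha$ is tangent to
$M_1^\alpha$, where $\e\ne1$. By Lemma \ref{max} it vanishes there. This
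applies to $\ker\alpha$ and to $\g''$. For $\beta\in\Delta$,
$\beta\ne\alpha$, put $c=\frac12\alpha(\xi_1^\beta)$. On $M_1^\alpha$ we
get $\xi_1^\beta=c\,\xi$ and $\xi_0^\beta=(1-c)\xi$. These fields are
orthogonal, so $c$ is 0 or 1. The Cartan integers $\alpha(\xi_1^\beta)$
and $\beta(\xi_1^\alpha)$ thus lie in $\{0,2\}$. Their product is less
than 4 and they vanish simultaneously, so $\alpha\perp\beta$. Moreover
$\alpha+\beta$ is not a root, since it takes the value 4 on $\xi$, and by
orthogonality $\alpha-\beta$ is not a root either. Hence $\g'$ is the
direct sum of the $\su_2^\alpha$.

Fix $\alpha$ and drop it from the notation. Since $c=0$, the other
factors $\su_2^\beta$ vanish on $C_1$, and so does $\g''$. As
$\su_2^\alpha$ is an ideal, $\rho_1$ and $\rho_0$ are $\g$--invariant. So
$\tau_1:M\cap\Omega\to C_1$ is an equivariant submersion into a manifold
of dimension $4k+8m$ with 3--dimensional orbits. This gives the bound on
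the cohomogeneity.

For the last assertion, take unit vectors $v,w$ over the same point of an
orbifold chart of $B$. The curve $\gamma(t)=(v\cos t,w\sin t)$ is a
closed geodesic of $M$, since in $\Omega$ it follows the unit gradient
field of $\arccos\sqrt{\rho_1}$, up to sign. The horizontal lifts $X$ of
tangent vectors of the base are Jacobi fields along $\gamma$, as one sees
by parallel transport of $v$ and $w$. The flow of the gradient field
preserves these lifts and the orthogonal splitting
$TM=\HH\oplus(\DD\cap TM)$, so the Hessian of $\arccos\sqrt{\rho_1}$
preserves $\HH$. Consequently $\nabla_{\dot\gamma}X=SX$ for a symmetric
endomorphism $S$ of $\HH$, which is smooth and periodic in $t$. The
Jacobi equation reads
$$\nabla_{\dot\gamma}S+S^2+R^g(\cdot,\dot\gamma)\dot\gamma=0
\quad\hbox{on }\HH.$$
If the sectional curvature is non--negative, integration of the trace
gives $S=0$, so the scalar products of the lifts do not depend on $t$.
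Let $\mathrm{Pf}(x,y)$ be the Pfaffian of $x\sigma_1(v)+y\sigma_0(w)$. By
(iii), $\mathrm{Pf}(\cos^2t,\sin^2t)$ is then constant, so
$\mathrm{Pf}(x,y)$ is a multiple of $(x+y)^{4m}$. Thus
$\sigma_0-\sigma_1$ is degenerate at $\gamma(\pi/4)$, contradicting
(iii).
\end{proof}

\begin{ecor}\label{dich}
Let $M$ be a compact K--contact manifold which has dimension at most
$11$, or cohomogeneity at most $8$, or non--negative sectional curvature.
Then either $M$ is spherical, or $\g_2$ has dimension $0$ or $2$ and
consists of fields of constant length.
\end{ecor}

We do not know whether the corollary holds for all compact K--contact
manifolds, because we cannot exclude case (c). In that case $M_1/Sp_1$ is
a compact quaternion--K\"ahler orbifold of non--zero scalar curvature and
indefinite signature $(4k+4m-4,4m)$. We know no such orbifold; see
\cite[Question 14.1]{ye} for a related open problem. The following
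example shows that case (c) cannot be excluded by an argument which is
local in $B$.

\medskip

\noindent{\bf Example.} For $m\ge1$ consider the symmetric space
$$B=SL_{m+1}(\HM)/S(GL_1(\HM)\times GL_m(\HM)).$$
Its tangent space consists of the pairs $(x,y)$ of a row and a column in
$\HM^m$. The canonical connection on the associated bundle with group
$GL_1(\HM)=Sp_1\times\RM^+$ has curvature
$$F\big((x,y),(x',y')\big)=x'y-xy'.$$
Let $V$ be the quaternionic line bundle given by the factor $Sp_1$. The
form $\mathrm{Re}\,F$ is the curvature of an $\RM^+$--bundle, so it is
exact, and the trivial Hermitian line bundle $W$ has a connection with
curvature $(\mathrm{Re}\,F)I_0$. For a unit imaginary quaternion $a$ we
get
$$\sigma_0+\sum a_i\sigma_i=\tfrac12\la q,F\ra,\qquad q=|w|^2+va\bar v.$$
Reduce the structure group of $B$ to $Sp_1\times Sp_m$, and let $g_B$ be
the resulting metric $|x|^2+|y|^2$. The form $\la q,F\ra$ is compatible
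with $|q|\,g_B$, so
$$\bar g=|Dv|^2+|Dw|^2+\tfrac12\sqrt{|v|^4+|w|^4}\;g_B$$
is an adapted metric with $k=l=1$ over the non--compact base $B$. This
base has no compact quotient by a discrete subgroup of $SL_{m+1}(\HM)$,
since the symplectic form $\mathrm{Re}\,F$ would remain exact on it. The
last argument is due to Benoist and Labourie \cite{bl}.

\bigskip

\section{Irregular and homogeneous K--contact manifolds}

The results of this section do not depend on whether case (c) occurs. For
Sasakian manifolds, the following statement is contained in
\cite[Section 5]{bms}.

\begin{epr}
If the Reeb field of a compact K--contact manifold has a non--closed
orbit, then every Killing vector field preserves the contact form.
\end{epr}

\begin{proof}
On an adapted sphere bundle the flow of $\xi$ is
$(v,w)\mapsto(e^{tI_1}v,e^{tI_0}w)$, which is $2\pi$--periodic. So
$\g_2=0$ by Theorem \ref{main}.
\end{proof}

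\begin{ath}\label{hom}
A compact K--contact manifold which is homogeneous as a Riemannian
manifold is Sasakian.
\end{ath}

\begin{proof}
The case $\g=\g_0$ is essentially known (\cite{bw}, \cite{bg}), and we
recall the argument. Let $G$ be the identity component of the isometry
group. The map $\mu:M\to\g^*$, $\mu(A)=g(A,\xi)$, is equivariant, and
$\ker d\mu=\RM\xi$ by (\ref{kos}). It is a fibration over a co--adjoint
orbit $G/Z$. As $Z$ is connected, its fibers are the orbits of $\xi$. The
transverse structure descends to an invariant almost K\"ahler structure
on $G/Z$, whose 2--form is a multiple of the canonical symplectic form.
Under a maximal torus of $Z$, the tangent space is a sum of pairwise
inequivalent planes. So there is only one invariant almost complex
structure which defines a Riemannian metric together with this form, and
it is the standard K\"ahler one (see \cite[Chapter 8]{be}). Hence $M$ is
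Sasakian.

If $\g_2\ne0$ we apply Theorem \ref{tri}. Case (c) is excluded by the
bound on the cohomogeneity. In case (b), $M$ is 3--Sasakian or has
dimension 3, where every K--contact structure is Sasakian. In case (a) we
may assume that $g$ is adapted with $\dim B=0$. Consider the linear
functions on $\RM^{2n+2}$ which have the same gradient for $\bar g$ and
for the Euclidean metric. They form a $\g$--invariant subspace, since
$\g$ preserves both metrics, and by (i) this subspace contains the
components of $v$. A linear action which is transitive on the sphere is
irreducible. So the subspace contains all linear functions, and $g$ is
round.
\end{proof}

\noindent{\bf Remark.} By Theorem \ref{hom}, the classification of simply
connected compact homogeneous Sasakian manifolds in
\cite[Theorem 6.1]{bms} remains valid with ``K--contact'' in place of
``Sasakian''.

\bigskip

\end{document}
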